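\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\GL{{\rm GL}}
\def\Disc{{\rm Disc}}
\def\Tr{{\rm Tr}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\begin{document}

\title{A short proof that a quartic order has few monogenizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that an order in a quartic field has at most 1920 generators as a $\Z$-algebra, up to sign and translation, and at most 168 if its absolute discriminant is large. This implies Bhargava's theorem, in which the bounds are 2760 and 182. We keep one input of the earlier proofs, the bounds of Bennett and Okazaki for cubic Thue equations. Their other inputs, including all results on quartic Thue equations, are replaced by a determinant identity, the triangle inequality, and the residue theorem.
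\end{abstract}

\section{Introduction}

A {\it monogenizer} of an order $\OO$ in a number field $K$ is an element $\alpha$ with $\OO=\Z[\alpha]$. Changing the sign of $\alpha$, or adding an integer to it, produces an {\it equivalent} monogenizer, and the resulting classes are the {\it monogenizations} of $\OO$.

Gy\H{o}ry~\cite{G} showed that the number of monogenizations is finite. In degree 2 this number is 1, and in degree 3 it is at most 10, by a theorem of Bennett~\cite{B}. Evertse and Gy\H{o}ry~\cite{EG} bounded it in terms of the degree alone, and Evertse's refinement~\cite{E} gives $2^{72}$ in degree 4.

Bhargava~\cite[Theorem~1.1]{Bh} lowered the quartic bound to 2760, and to 182 for large absolute discriminant. Using the parametrizations of quartic rings in~\cite{hcl3,Wood}, he reduced the problem to one cubic Thue equation together with a quartic Thue equation for each of its solutions. Akhtari~\cite{AkhMono} obtained the same reduction from the ternary quadratic forms of Ga\'al, Peth\H{o} and Pohst~\cite{GPP}. Both proofs then appeal to the bounds 10 and 7 of Bennett~\cite{B} and Okazaki~\cite{O} for cubic equations, and to the bounds 276 and 26 for quartic equations from Akhtari's appendix to~\cite{Bh}. The quartic bounds rest on the two papers~\cite{Akh12,Akh15}, the first of which uses linear forms in logarithms, and on a computer tabulation of quartic forms by Bennett and Rechnitzer. A recent preprint of D.~V.~and G.~V.~Chudnovsky~\cite{CC} gives sharper bounds for cubic equations and for quartic equations of large discriminant. These would lower the constants below, but their proofs are far longer.

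Our aim is a simple proof. It happens to give slightly better constants than~\cite{Bh}.

\begin{theorem}\label{main}
Every order $\OO$ in a quartic field has at most $1920$ monogenizations. If $|\Disc(\OO)|$ exceeds an absolute constant, then $\OO$ has at most $168$.
\end{theorem}

We quote the cubic bounds, which are not elementary, and prove everything else. (The second theorem of~\cite{Bh}, on invariant orders of binary forms, is a separate statement and is not treated here.)

In Section~\ref{prelim}, a single $4\times4$ determinant sorts the monogenizers into at most 10 families, and shows that any two members of a family are related by $\GL_2(\Z)$. In Section~\ref{quartic}, we count the members of a family by giving each a size. The triangle inequality shows that each size is, roughly, at least the cube of the preceding one. In the other direction, three of the conjugates of a large monogenizer lie very close together. If $\beta$ is large, with minimal polynomial $f$, and $\gamma$ is very much larger, then for suitable $n$ and $k$ the sum
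\[
\sum_{i=1}^4\gamma_i\Res_{t=\beta_i}\frac{t^k}{f(t)^{n+1}},
\]
taken over the conjugates, is a nonzero rational number too small for its denominator. These two estimates leave room for only a few members.

Several of the ideas have earlier sources. The division into families is that of~\cite{GPP,Bh,AkhMono}. The unimodularity proved in \S\ref{mobius} is due to B\'erczes, Evertse and Gy\H{o}ry~\cite[Lemma~6.4]{BEG}; see also~\cite{AS}. Splitting into classes modulo a prime is a device used by Bombieri and Schmidt~\cite{BoSch} and in the appendix to~\cite{Bh}. Playing a gap principle against an upper bound for the gap is Thue's strategy~\cite{Thue}. Our residues are a four-point analogue of the Pad\'e approximants used for cubic and unit equations by Evertse~\cite{Ev83} and by Beukers and Schlickewei~\cite{BS}, and a cubic estimate in the spirit of Lemma~\ref{upper} appears in~\cite{CC}. What we add is the trace displayed above, which treats all four conjugates at once, and a notion of size that makes both estimates short.

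\section{Preliminaries on the cubic case and on families}\label{prelim}

\subsection{The cubic case}

The result we quote is the following. It is also Theorem~2.4 of~\cite{Bh}, where it is likewise quoted.

\begin{theorem}[Bennett~\cite{B}, Okazaki~\cite{O}]\label{BO}
Let $g$ be an integral binary cubic form with $\Disc(g)\ne0$. Then $g(x,y)=1$ has at most $10$ integer solutions, and at most $7$ if $|\Disc(g)|$ exceeds an absolute constant.
\end{theorem}

Okazaki treats irreducible forms of positive discriminant. For reducible forms, and for the bound 5 of Delone and Nagell in the case of negative discriminant, see~\cite{B}.

\subsection{Families of monogenizers}

From now on, $\OO$ is an order of discriminant $D$ in a quartic field $K$. Number the four embeddings $K\to\C$, and write $\xi_1,\dots,\xi_4$ for the images of $\xi\in K$. Put
\[
\theta_1(\xi)=\xi_1\xi_2+\xi_3\xi_4,\qquad
\theta_2(\xi)=\xi_1\xi_3+\xi_2\xi_4,\qquad
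\theta_3(\xi)=\xi_1\xi_4+\xi_2\xi_3,
\]
and let $\pi_k=\theta_{k+1}-\theta_{k+2}$, with indices taken modulo 3. Thus $\pi_1+\pi_2+\pi_3=0$, and
\[
\pi(\xi):=(\pi_1,\pi_2,\pi_3)=\bigl((\xi_1-\xi_2)(\xi_3-\xi_4),\ (\xi_1-\xi_3)(\xi_4-\xi_2),\ (\xi_1-\xi_4)(\xi_2-\xi_3)\bigr).
\]
The product $V(\xi):=\pi_1\pi_2\pi_3$ is the Vandermonde determinant of the $\xi_i$ up to sign, so $V(\alpha)^2=D$ for every monogenizer $\alpha$. For $\alpha,\beta\in K$, Laplace expansion along the first two columns gives
\begin{equation}\label{det}
\det\bigl(1,\ \alpha_i,\ \beta_i,\ \alpha_i\beta_i\bigr)_{1\le i\le4}
=\sum_{k=1}^3\pi_k(\alpha)\theta_k(\beta)
=\pi_2(\alpha)\pi_1(\beta)-\pi_1(\alpha)\pi_2(\beta).
\end{equation}

We say that two monogenizers $\beta,\gamma$ are in the same {\it family} if $\pi(\gamma)=\pm\pi(\beta)$. This relation does not depend on the numbering, and equivalent monogenizers are in the same family.

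To count the families, fix a monogenizer $\alpha$ and write $\theta_k=\theta_k(\alpha)$. The resolvent form $g(x,y)=\prod_k(x-\theta_ky)$ has integer coefficients and discriminant $V(\alpha)^2=D$. Given any monogenizer $\beta$, set $e_k=\pi_k(\beta)/\pi_k(\alpha)$. Since
\[
\sum_k e_k(\theta_{k+1}-\theta_{k+2})=\sum_k\pi_k(\beta)=0,
\]
the three points $(\theta_k,e_k)$ lie on a line; that is, $e_k=u-v\theta_k$ for unique $u,v$. The Galois group permutes these points, so $u,v\in\Q$.

In fact $u,v\in\Z$. The determinant (\ref{det}) equals $\pi_1(\alpha)\pi_2(\alpha)(e_1-e_2)=-vV(\alpha)$. It is also an integer multiple of $V(\alpha)$, because $1,\alpha,\beta,\alpha\beta$ lie in $\Z[\alpha]$. Hence $v\in\Z$. Each quotient $(\beta_i-\beta_j)/(\alpha_i-\alpha_j)$ is an algebraic integer, again because $\beta\in\Z[\alpha]$, and therefore so is $u=e_1+v\theta_1$.

Finally, $g(u,v)=e_1e_2e_3=V(\beta)/V(\alpha)=\pm1$. So one of the pairs $\pm(u,v)$ solves $g=1$, and this solution determines the family of $\beta$. Theorem~\ref{BO} now gives our first count.

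\begin{theorem}\label{families}
The monogenizers of $\OO$ form at most $10$ families, and at most $7$ if $|D|$ exceeds an absolute constant.
\end{theorem}

\subsection{Two monogenizers in the same family}\label{mobius}

Let $\beta$ and $\gamma$ be in the same family. By (\ref{det}), the elements $1,\beta,\gamma,\beta\gamma$ are linearly dependent over $\Q$. Thus $\gamma(c\beta+d)=a\beta+b$ for some integers $a,b,c,d$ with greatest common divisor 1.

Suppose that a prime $p$ divides $ad-bc$. Then $y(cx+d)-(ax+b)$ factors modulo $p$ as $\ell(x)\ell'(y)$, where $\ell,\ell'$ are nonzero polynomials of degree at most 1. So $\ell(\beta)\ell'(\gamma)=0$ in $\OO/p\OO$. Since $\OO/p\OO=\F_p[\beta]=\F_p[\gamma]$, multiplication by either factor has cokernel, and hence kernel, of dimension at most 1. The composite of two such maps cannot vanish on a space of dimension 4. Therefore
\begin{equation}\label{mob}
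\gamma=\frac{a\beta+b}{c\beta+d},\qquad ad-bc=\pm1.
\end{equation}
If $c=0$, then $\beta$ and $\gamma$ are equivalent.

Call a subset of a family {\it $m$-separated} if any two distinct members of it satisfy a relation (\ref{mob}) with $|c|\ge m$. A set $S$ of pairwise inequivalent members is thus 1-separated. We can improve the separation by splitting $S$. Fix $\beta_0\in S$, write each $\beta\in S$ as $A_\beta\cdot\beta_0$ with $A_\beta\in\GL_2(\Z)$ acting as in (\ref{mob}), and sort the $\beta$ according to the image of the bottom row of $A_\beta$ in ${\mathbb P}^1(\F_7)$. If $\beta\neq\gamma$ have the same image, then the lower left entry of $A_\gamma A_\beta^{-1}$ is a multiple of 7, and it is nonzero because $\beta$ and $\gamma$ are inequivalent. This proves:

\begin{theorem}\label{sep}
A set of pairwise inequivalent monogenizers in one family is $1$-separated, and it is a union of eight $7$-separated sets.
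\end{theorem}

\section{The quartic case}\label{quartic}

\subsection{Reduced monogenizers and their sizes}

Fix a family. The three numbers $|\pi_k(\beta)|$ are the same for all its members $\beta$, and their product is $|D|^{1/2}$. Let $P$ be the largest of them, so that
\[
P\ge|D|^{1/6}\ge1.
\]
Number the embeddings so that $P=|\pi_1(\beta)|$. Writing $\beta_{ij}=|\beta_i-\beta_j|$, we then have
\begin{equation}\label{P}
\beta_{12}\beta_{34}=P,\qquad \beta_{13}\beta_{24}\le P,\qquad \beta_{14}\beta_{23}\le P.
\end{equation}
We call a member $\beta$ {\it reduced} if
\[
\beta_{12}\ge\beta_{34}\qquad\mbox{and}\qquad\beta_{13}\beta_{14}\ge\beta_{23}\beta_{24}.
\]
Renumbering the embeddings by an element of the Klein four-group preserves (\ref{P}). Each member is reduced for at least one of these four numberings: apply $(13)(24)$ if needed to secure the first inequality, and then $(12)(34)$ if needed to secure the second. At the cost of a factor of 4, we may therefore count only reduced members. The {\it size} of a reduced member $\beta$ is
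\[
H(\beta):=2(\beta_{13}\beta_{14})^{1/2}.
\]

\begin{lemma}\label{shape}
Let $\beta$ be reduced, of size $H$.
\begin{itemize}
\item[{\rm (a)}] We have $H\ge2P^{-1/4}$ and $\beta_{12}\ge\max(P^{1/2},H/6)$.
\item[{\rm (b)}] If $H\ge4P$, then $\beta_{1j}\le H$ and $\beta_{jk}\le8P/H$ for all $j,k\in\{2,3,4\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $(H/2)^4\ge\beta_{13}\beta_{14}\beta_{23}\beta_{24}=|D|^{1/2}/P\ge1/P$, and $\beta_{12}^2\ge\beta_{12}\beta_{34}=P$. Since $\beta_{13}\beta_{24}\le P\le\beta_{12}^2$, either $\beta_{13}\le\beta_{12}$ or $\beta_{24}\le\beta_{12}$. In the latter case $\beta_{13}\le\beta_{12}+\beta_{24}+\beta_{34}\le3\beta_{12}$. So $\beta_{13}\le3\beta_{12}$ in both cases, and likewise $\beta_{14}\le3\beta_{12}$. Hence $H\le6\beta_{12}$.

(b) By the symmetry between 3 and 4, we may assume $\beta_{13}\ge H/2\ge\beta_{14}$. Then (\ref{P}) and (a) give $\beta_{24}\le2P/H$ and $\beta_{34}\le6P/H$. It follows that $\beta_{23}\le8P/H$, and that $\beta_{1j}\le\beta_{14}+6P/H\le H$ for each $j$.
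\end{proof}

\subsection{A lower bound for the gap between two sizes}

\begin{lemma}\label{lower}
Let $\beta,\gamma$ be distinct reduced members of an $m$-separated set, of sizes $H\le H'$ respectively. Then
\[
H'\ge\frac m2P^{1/2}H,\qquad H'\ge\frac{m^2}{24}P^{1/2}H^2,\qquad H'\ge\frac{m^2}{144}H^3.
\]
\end{lemma}

\begin{proof}
Take a relation (\ref{mob}) with $|c|\ge m$, and put $L_i=|c\beta_i+d|$. Then $\gamma_{ij}=\beta_{ij}/(L_iL_j)$. As $\gamma_{12}\gamma_{34}=P=\beta_{12}\beta_{34}$, we have $L_1L_2L_3L_4=1$, and so
\[
(H'/H)^2=1/(L_1^2L_3L_4)=L_2/L_1.
\]
In particular $L_1\le L_2$, whence $m\beta_{12}\le|c\beta_1-c\beta_2|\le2L_2$. Therefore
\[
m^2\beta_{12}\gamma_{12}=\frac{(m\beta_{12})^2}{L_1L_2}\le\frac{4L_2}{L_1}=4(H'/H)^2.
\]
By Lemma~\ref{shape}(a), the product $\beta_{12}\gamma_{12}$ is at least each of $P$, $P^{1/2}H'/6$, and $HH'/36$. These give the three inequalities in turn.
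\end{proof}

\subsection{An upper bound for the gap between two sizes}

Set $M=32P$.

\begin{lemma}\label{upper}
Let $\beta,\gamma$ be reduced members of the family, of sizes $H,H'$ respectively. If $H^4>M^{35}$, then $H'\le M^{11}H^7$.
\end{lemma}

\begin{proof}
Suppose not, and let $n$ be the largest integer with $H'>M^{3n+2}H^{2n+1}$; thus $n\ge3$. Let $f$ be the minimal polynomial of $\beta$, and let $V=V(\beta)$. For $h\in\C[t]$ of degree at most 2, define
\[
\rho_i(h)=\Res_{t=\beta_i}\frac{h(t)}{f(t)^{n+1}},\qquad T(h)=\sum_{i=1}^4\gamma_i\,\rho_i(h).
\]
Since $h/f^{n+1}=O(t^{-4n-2})$ at infinity, the residue theorem gives $\sum_i\rho_i(h)=0$.

\medskip
{\it Nonvanishing.} If all four residues $\rho_i(h)$ vanish, then $h/f^{n+1}$ has a rational antiderivative that is $O(t^{-4n-1})$ at infinity. Its product with $f^n$ is a polynomial vanishing at infinity, so $h=0$. By dimension, $h\mapsto(\rho_i(h))_i$ therefore maps onto the hyperplane of vectors with sum zero. As the $\gamma_i$ are not all equal, $T$ is not identically zero. Let $k\le2$ be least with $T(t^k)\ne0$, and put $T_0=T(t^k)$.

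\medskip
{\it Integrality.} Write $f(\beta+z)=z\bigl(f'(\beta)+zq(z)\bigr)$ with $q\in\OO[z]$. Then $\rho_i(t^k)$ is the $i$-th conjugate of the coefficient $\rho$ of $z^n$ in
\[
(\beta+z)^k\bigl(f'(\beta)+zq(z)\bigr)^{-n-1}.
\]
The binomial series shows that $f'(\beta)^{2n+1}\rho\in\OO$. Each $V/f'(\beta_i)$ is an algebraic integer, and hence so is $V^{2n+1}T_0$. The square of the latter is rational, since $V^2=D$ and $T_0=\Tr(\gamma\rho)$. Thus
\begin{equation}\label{one}
|V|^{2n+1}|T_0|\ge1.
\end{equation}

{\it Smallness.} Take $h=(t-\beta_2)^k$. By the minimality of $k$, and since $\sum_i\rho_i(h)=0$,
\begin{equation}\label{T}
T_0=T(h)=\sum_{i\ne2}(\gamma_i-\gamma_2)\rho_i(h).
\end{equation}
Let $\delta_i=\min_{j\ne i}\beta_{ij}$. On the circle $|t-\beta_i|=\delta_i/2$ we have $|t-\beta_j|\ge\beta_{ij}/2$ for $j\neq i$, and so $|f(t)|\ge\delta_i|f'(\beta_i)|/16$. If $\mu_i$ is the maximum of $|h|$ on this circle, then Cauchy's estimate reads
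\[
|V|^{2n+1}|\rho_i(h)|\le2^{4n+3}\,\mu_i\left|\frac{V}{f'(\beta_i)}\right|^{2n+1}\left|\frac{f'(\beta_i)}{\delta_i}\right|^{n}.
\]
Here $|V/f'(\beta_i)|$ is the product of the three distances not involving $\beta_i$, and $|f'(\beta_i)/\delta_i|$ is a product of two of the distances from $\beta_i$. With $r=8P/H\le1/2$, Lemma~\ref{shape}(b), applied to $\beta$ and to $\gamma$, gives these upper bounds:
\[
\begin{array}{c|cccc}
 & |\gamma_i-\gamma_2| & \mu_i & |V/f'(\beta_i)| & |f'(\beta_i)/\delta_i|\\[2pt] \hline
i=1\rule{0pt}{14pt} & H' & 4H^2 & r^3 & H^2\\
i=3,4 & 8P/H' & 1 & H^2r & Hr
\end{array}
\]
Inserting them in (\ref{one}) and (\ref{T}), and using $8P=M/4$, we obtain
\begin{align*}
1&\le2^{4n+3}\left(4H'H^{2n+2}r^{6n+3}+2\cdot\frac{8P}{H'}H^{5n+2}r^{3n+1}\right)\\
&=2^{-8n-1}\,\frac{M^{6n+3}H'}{H^{4n+1}}+2^{-2n}\,\frac{M^{3n+2}H^{2n+1}}{H'}.
\end{align*}
The last fraction is less than 1 by the choice of $n$, so the first fraction on the same line exceeds 1. Together with the maximality of $n$, this gives
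\[
H^{4n+1}<M^{6n+3}H'\le M^{9n+8}H^{2n+3}.
\]
Hence $H^4<M^{18+34/(n-1)}\le M^{35}$, contrary to hypothesis.
\end{proof}

\subsection{Conclusion: Proof of Theorem~\ref{main}}

Suppose either that $m=7$, or that $m=1$ and $|D|\ge10^{864}$. We claim that an $m$-separated set has at most six reduced members.

Assume that it has seven, of sizes $H_1\le\dots\le H_7$. Lemma~\ref{shape}(a) and the first two inequalities of Lemma~\ref{lower} give
\[
H_1\ge2P^{-1/4},\qquad H_2\ge mP^{1/4},\qquad H_3\ge m^4P/24.
\]
The third inequality says that $mH_{j+1}/12\ge(mH_j/12)^3$. Therefore
\[
H_5\ge\left(\frac{mH_3}{12}\right)^9\ge\left(\frac{m^5M}{9216}\right)^9
\qquad\mbox{and}\qquad H_7\ge12^{-8}H_5^9.
\]
It follows that $H_5^4>M^{35}$. For $m=7$ this holds because $7^5>9216$, and for $m=1$ because $M>|D|^{1/6}\ge10^{144}>9216^{36}$. Lemma~\ref{upper} thus applies, and shows that $H_7\le M^{11}H_5^7$. Comparing the two bounds for $H_7$, we find
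\[
H_5^2\le12^8M^{11}\le M^{17},
\]
since $12^8<32^6$. This contradicts $H_5^4>M^{35}$, and proves the claim.

Allowing for the four numberings, an $m$-separated set has at most 24 members in either case. By Theorem~\ref{sep}, a family therefore contains at most $8\cdot24=192$ monogenizations, and at most 24 if $|D|\ge10^{864}$. By Theorem~\ref{families}, the order $\OO$ has at most $10\cdot192=1920$ monogenizations, and at most $7\cdot24=168$ if $|D|$ exceeds an absolute constant. $\Box$

\end{document}
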